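\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\surf}{\mathcal{H}^{n-1}}
\newcommand{\Hd}{\mathcal{H}^{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\res}{\mathbin{\llcorner}}

\newtheorem{oldthm}{Theorem}
\renewcommand{\theoldthm}{\Alph{oldthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Harmonic measure without Harnack chains]{Null sets of harmonic measure on arbitrary domains: Lipschitz approximation without Harnack chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
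\subjclass[2020]{28A75, 31A15, 31B15}
\keywords{Harmonic measure, absolute continuity, lower density, corkscrew domain, Lipschitz approximation}

\begin{abstract}
Badger proved that harmonic measure and surface measure on an NTA domain have the same null sets within the set where surface measure has finite lower density. For an arbitrary domain in $\RR^n$, we determine the part of this set on which harmonic measure is absolutely continuous. It is described by a pointwise separation property of the complement. In particular, Badger's theorem holds on every corkscrew domain. Surface measure may be replaced by any Radon measure with positive and finite lower density. We also obtain a David--Jerison estimate with polynomial dependence on the area of the boundary.
\end{abstract}
\maketitle

\section{Introduction}

How much must one know about a domain $\Omega\subset\RR^n$, $n\ge2$, to be sure that its harmonic measure $\omega$ does not charge a null set of its surface measure $\sigma=\surf\res\partial\Omega$? For a Jordan domain in the plane, finite length is enough, by the theorem of F. and M. Riesz. In space, the classical answers concern the NTA domains of Jerison and Kenig \cite{JK}. A domain is a \emph{corkscrew domain} if every ball $B(Q,r)$ with $Q\in\partial\Omega$ and $r<R$ contains a ball of radius comparable to $r$ in $\Omega$ and another in $\RR^n\setminus\overline\Omega$. It is \emph{NTA} if it also satisfies the Harnack chain condition, a quantitative form of connectedness.

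\begin{oldthm}[David and Jerison \cite{DJ}, Semmes \cite{S}, 1990]\label{A}
If $\Omega$ is NTA and $\sigma$ is Ahlfors regular, then $\omega\in A_\infty(\sigma)$.
\end{oldthm}

Badger found that for absolute continuity it suffices to bound the area along one sequence of scales at each point. Put
\begin{equation}
A=\left\{Q\in\partial\Omega:\liminf_{r\downarrow0}\frac{\sigma(B(Q,r))}{r^{n-1}}<\infty\right\}.
\end{equation}

\begin{oldthm}[Badger \cite{Ba}, 2012]\label{B}
If $\Omega$ is NTA, then $A$ is $(n-1)$-rectifiable and $\omega\res A\ll\sigma\res A\ll\omega\res A$.
\end{oldthm}

Azzam, Mourgoglou and Tolsa \cite{AMT} showed that $A$ cannot be replaced by $\partial\Omega$, even if $\sigma$ is Radon. This disproved a conjecture in \cite{Ba}. Azzam obtained a companion to Theorem \ref{B} in which the size of the whole boundary plays no role.

\begin{oldthm}[Azzam \cite{Az}, 2016]\label{C}
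If $\Omega$ is NTA and $Z\subset\RR^n$ is Ahlfors $(n-1)$-regular, then $\omega\res Z\ll\surf$.
\end{oldthm}

The proofs of these theorems use Harnack chains, through the doubling and localization properties of harmonic measure. For the direction $\sigma\ll\omega$, connectivity was removed by Akman, Bortz, Hofmann and Martell \cite{ABHM} and by Mourgoglou \cite{Mo}. The direction $\omega\ll\sigma$ is more fragile: Bishop and Jones \cite{BJ} showed that it can fail for a uniformly rectifiable boundary. Apart from results for simply connected planar domains, the positive results without Harnack chains that we know of are of two kinds. Bennewitz and Lewis \cite{BL} and Azzam, Hofmann, Martell, Mourgoglou and Tolsa \cite{AHMMT} assume that the entire boundary is Ahlfors regular. Wu \cite{Wu} and Akman, Azzam and Mourgoglou \cite{AAM} assume that the complement is uniformly thick, and treat sets already known to lie on a surface that bounds two NTA domains.

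In this paper we find the part of $A$ on which $\omega\ll\sigma$, with no hypothesis on the domain. We write $\surf_\infty$ for Hausdorff content and $|\cdot|$ for Lebesgue measure.

\begin{definition}\label{barrier}
A point $Q\in\partial\Omega$ is a \emph{barrier point} if there is $\kappa>0$ with the following property. For every $\eps>0$ there is $c>0$ such that, for all $0<r<c$, each connected open subset of
\begin{equation}\label{pass}
\{Y\in B(Q,r):\surf_\infty(B(Y,\eps r)\setminus\Omega)\le cr^{n-1}\}
\end{equation}
has volume at most $(1-\kappa)|B(Q,r)|$. The set of barrier points is denoted by $S$.
\end{definition}

Informally, a small ball that avoids the substantial parts of the complement cannot roam through nearly all of $B(Q,r)$. A simple sufficient condition (Lemma \ref{Sfacts}) is that for some $\kappa>0$ and all small $r$,
\begin{equation}\label{sep}
\text{every component of $\Omega\cap B(Q,r)$ has volume at most $(1-\kappa)|B(Q,r)|$.}
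\end{equation}
Thus $S$ contains every boundary point at which $\RR^n\setminus\Omega$ has positive lower Lebesgue density. We call a measure \emph{rectifiable} if it is absolutely continuous with respect to $\surf$ and is carried by countably many Lipschitz graphs. Here is the main theorem.

\begin{theorem}\label{main}
Let $\Omega\subsetneq\RR^n$ be any domain. Then $\omega\res(A\cap S)$ is rectifiable, and
\[
\omega\res(A\cap S)\ll\sigma,\qquad \omega\res(A\setminus S)\perp\sigma.
\]
In particular, if $\sigma$ is Radon, then $\omega\res(A\cap S)$ is exactly the absolutely continuous part of $\omega$.
\end{theorem}

\begin{corollary}\label{cork}
Theorem \ref{B} holds for every corkscrew domain.
\end{corollary}

The new assertion in the corollary is $\omega\res A\ll\sigma$. For general domains the reverse relation can fail on $A\cap S$; see \cite[\S5]{ABHM}. Our proof uses very little about $\sigma$, and it also extends Theorem \ref{C}.

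\begin{theorem}\label{anymu}
Let $\Omega\subsetneq\RR^n$ be any domain and let $\mu$ be any Radon measure on $\RR^n$. Put
\[
A_\mu=\left\{Q\in\partial\Omega:0<\liminf_{r\downarrow0}\frac{\mu(B(Q,r))}{r^{n-1}}<\infty\right\}.
\]
Then $\omega\res(A_\mu\cap S)$ is rectifiable and $\omega\res(A_\mu\setminus S)\perp\surf$.
\end{theorem}

Without Harnack chains, Brownian motion may pass through each scale of bounded density inside a narrow channel, and so never reach the Lipschitz domains of \cite{DJ,Ba}. Narrow channels are exponentially hard to cross, but the density at the scale of their width may be very large. We therefore need estimates that deteriorate only polynomially with the density. For surface measure they take the following form.

\begin{theorem}\label{quant}
There are $s\in(0,1)$ and $c>0$, depending only on $n$ and $\kappa$, with the following property. Suppose that \eqref{sep} holds for all $Q\in\partial\Omega$ and $r<R$. Let $X\in\Omega$, $\delta=\dist(X,\partial\Omega)<R/3$ and $B=B(X,3\delta)$, and assume $\gamma=\sigma(B)/\delta^{n-1}<\infty$. Then the density $k$ of the absolutely continuous part of $\omega^X\res B$ satisfies
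\begin{equation}\label{hell}
\int_B(\delta^{n-1}k)^s\,d\sigma\ge c\,\delta^{n-1}.
\end{equation}
Consequently, with $p=1/s-1$, for every Borel set $Z$,
\begin{equation}\label{poly}
\sigma(Z)\le c\,\delta^{n-1}\quad\Rightarrow\quad\omega^X(B\setminus Z)\ge c\,\gamma^{-p}.
\end{equation}
\end{theorem}

The constants do not depend on $\gamma$. Some decay in \eqref{poly} is unavoidable, since in the example of \cite{AMT} a $\sigma$-null set has harmonic measure arbitrarily close to $1$ from suitable poles.

The plan is as follows. In \S\ref{s2} we state an approximation result for an arbitrary closed set and an arbitrary measure (Proposition \ref{key}) and derive Theorem \ref{quant}. The proposition says that, unless we can halve the density at a bounded cost, we find a big piece of a Lipschitz graph or reach another part of the boundary. We prove it in \S\ref{s3}. The use of interior Lipschitz domains comes from \cite{DJ,Ba}, but we build them differently. We pass to a flat ball of nearly minimal density and run a small excess argument in the manner of De Giorgi. The descent on the density is similar in spirit to the extrapolation method of Lewis and Murray \cite{LM}.

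Section \ref{s4} contains the proofs of Theorems \ref{main} and \ref{anymu}. There we use a comparison of domains modeled on \cite{Wu,AAM} and the box argument of Bass and Burdzy \cite{BB} (see also \cite{Ai}). A weighted covering argument takes the place of doubling. Corollary \ref{cork} and two further applications appear in \S\ref{s5}.

\section{Lipschitz Approximation by Density Decrement}\label{s2}

From now on $d=n-1$. Balls are open, and $tB$ is the concentric dilate of a ball or cube $B$. For an open set $U$, the measure $\omega_U^Y$ is the distribution of the point at which Brownian motion started at $Y$ first leaves $U$; its mass may be less than $1$. We write $P(V;\cdot)$ for the perimeter measure of $V$. We use standard facts about perimeter \cite{AFP}: the structure theorem, slicing, the bound $P(V;\cdot)\le\Hd\res\partial V$, and the relative isoperimetric inequality in convex sets of bounded eccentricity.

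\subsection{Three Alternatives}
Let $E\subset\RR^n$ be closed and nonempty, and let $\mu$ be a Borel measure. For $Y\notin E$ put
\[
\rho(Y)=\dist(Y,E),\qquad B_Y=B(Y,3\rho(Y)),\qquad\Theta(Y)=\frac{\mu(B_Y)}{\rho(Y)^d}.
\]

\begin{lemma}\label{cover}
Let $G$ be a bounded set such that $0<\rho(Y)\le t$ and $\mu(\overline{B_Y})\ge\rho(Y)^d$ for all $Y\in G$. Then $|G|\le C(n)\,t\,\mu(\{y:\dist(y,G)<4t\})$.
\end{lemma}

\begin{proof}
Let $m$ be the $\mu$-measure on the right. For $u=2^{-i}t$, $i\ge0$, take a maximal $7u$-separated subset of $G_i=G\cap\{u/2<\rho\le u\}$. The corresponding balls $\overline{B_Y}$ are disjoint, so there are at most $m(u/2)^{-d}$ of them. Hence $|G_i|\le Cum$. Now sum over $i$.
\end{proof}

Given an open set $U\subset\RR^n\setminus E$, define its \emph{core} by
\[
U^*=\{Y\in U:\dist(Y,\RR^n\setminus U)\ge\rho(Y)/2\}.
\]

\begin{proposition}\label{key}
For every $\kappa\in(0,1)$ there are $\eps>0$ and $K\ge2$, depending only on $n$ and $\kappa$, with the following property. Let $v\ge0$ be harmonic in $U$, and let $X\in U^*$ satisfy $0<\Theta(X)<\infty$. Assume that
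\begin{enumerate}
\item[($\star$)] for each ball $B=B(x,r)\subset B_X$ with $x\in E$, every component of $B\cap\{\rho>\eps r\}$ that is contained in $U^*$ has volume at most $(1-\kappa)|B|$.
\end{enumerate}
Then there is $Y\in U^*$ with $v(Y)\le Kv(X)$ for which one of the following holds.
\begin{enumerate}
\item[(a)] $B_Y\subset B_X$ and $\Theta(Y)\le\Theta(X)/2$.
\item[(b)] There is a compact set $\Gamma\subset E\cap B_X$, contained in a Lipschitz graph, such that $\Hd(\Gamma)>0$, $\mu(\Gamma)\le K\Theta(X)\Hd(\Gamma)$, and $\omega_U^Y(\Gamma')\ge1/K$ for all Borel $\Gamma'\subset\Gamma$ with $\Hd(\Gamma')\ge\Hd(\Gamma)/2$.
\item[(c)] $\dist(Y,\RR^n\setminus U)=\rho(Y)/2$, and $Y$ lies in a ball $B(x,r)\subset B_X$ with $x\in E$, $\rho(Y)>\eps r$ and $\mu(B(x,r))\le K\Theta(X)r^d$.
\end{enumerate}
\end{proposition}

The point is that $K$ does not depend on $\Theta(X)$. Thus iterating (a) costs only a power of the density. The proof is given in \S\ref{s3}.

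\subsection{A Lower Bound for the Poisson Kernel}
Suppose that \eqref{sep} holds for all $Q\in\partial\Omega$ and $r<R$, and take $E=\partial\Omega$, $U=\Omega$. Then $U^*=\Omega$, alternative (c) is impossible, and $(\star)$ holds when $\rho(X)<R/3$. Moreover,
\begin{equation}\label{lowsig}
\sigma(B_Y)\ge c(n,\kappa)\rho(Y)^d\quad\text{for all $Y\in\Omega$ with $\rho(Y)<R/3$.}
\end{equation}
To see this, let $x\in E$ be nearest to $Y$, and apply the relative isoperimetric inequality to the component of $\Omega\cap B(x,2\rho(Y))$ that contains $B(Y,\rho(Y))$.

\begin{proof}[Proof of Theorem \ref{quant}]
Normalize $\delta=1$. Put $p=\log_2K$, $s=1/(p+1)$ and $T=\int_Bk^s\,d\sigma<\infty$. Let $Z_0$ be a $\sigma$-null Borel set carrying the singular part of $\omega^X\res B$. For $N\ge1$, let $f=\min(k^{-ps},N)$ on $(B\cap\partial\Omega)\setminus Z_0$ and $f=0$ elsewhere. Set
\[
v(Y)=\int f\,d\omega^Y,\qquad\mu=f^{-1/p}\,\sigma\res B.
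\]
Then $v(X)\le T$ and $\Theta(X)\le T+N^{-1/p}\gamma$.

Apply Proposition \ref{key} repeatedly, moving to the new point whenever (a) occurs. Such a move does not increase $v\Theta^p$. By \eqref{lowsig}, $\Theta\ge cN^{-1/p}$ at every point visited. So we arrive at a point $X'$ for which (b) occurs. By Chebyshev's inequality, $f^{-1/p}\le2K\Theta(X')$ on at least half of $\Gamma$. Hence
\[
Kv(X')\ge v(Y)\ge K^{-1}(2K\Theta(X'))^{-p},
\]
and $v(X)\Theta(X)^p\ge K^{-2}(2K)^{-p}$. Letting $N\to\infty$ gives \eqref{hell}. By H\"older's inequality,
\begin{equation}\label{holder}
T\le\omega^X(B\setminus Z)^s\gamma^{1-s}+\sigma(Z)^{1-s},
\end{equation}
which gives \eqref{poly} after decreasing $c$.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{s3}

Put $b=100n$ and $\theta_0=12^{-d}/2$. By the relative isoperimetric inequality we can fix $\theta_1=\theta_1(n,\kappa)\ge1$ so that, for subsets $V$ of the unit ball $B$,
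\begin{equation}\label{theta1}
4^{-n}|B|\le|V|\le(1-\kappa)|B|\quad\Rightarrow\quad\theta_1P(V;B)>2.
\end{equation}
Put $M=2^n\theta_1$. Two parameters $0<\eps\le\tau\le1/(100b)$ will be chosen in Lemma \ref{rigid}.

A \emph{framed ball} is a ball $B=B(x,r)$ with $x\in E$, together with orthonormal coordinates $y=(\pi(y),y_n)\in\RR^d\times\RR$, such that its \emph{top} $a_B=x+\frac r2e_n$ satisfies $\rho(a_B)\ge r/4$. Let $V(B)$ be the component of $B\cap\{\rho>\eps r\}$ containing $a_B$. Cubes in $\RR^d$ have sides parallel to the axes. The \emph{column} over a cube $J$ is
\[
C_B(J)=J\times(x_n-r/2,\,x_n+r/2),
\]
and $J_B$ is the half-open cube with center $\pi(x)$ and side $6r/b$.

\begin{definition}
A framed ball $B=B(x,r)$ is \emph{flat} if
\[
E\cap B\subset\{y_n\le x_n+\tau r\},\qquad\mu(B\cap\{|y_n-x_n|>\tau r\})\le\tau r^d,\qquad\mu(B)\le Mr^d.
\]
It is a \emph{$\theta$-window} if it is flat and $\mu(C_B(J_B))\le\theta|J_B|$.

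A framed ball $B$ is \emph{tight} if $|V(B)|\le(1-\kappa)|B|$ and $\Theta(Y)\ge1$ for all $Y\in V(B)$ with $B_Y\subset B$. It is \emph{$\theta$-minimal} if it is tight and there is no $\theta$-window $B'\subset B$, in any frame, with $a_{B'}\in V(B)$.
\end{definition}

These notions are invariant under similarities, if $\mu$ is rescaled as a $d$-dimensional measure. Tightness and minimality become stronger as $\eps$ decreases. If $B$ is flat, then
\begin{equation}\label{cap}
\tfrac9{10}B\cap\{y_n>x_n+2\tau r\}\subset V(B).
\end{equation}
In particular $Y=x+(r/b)e_n\in V(B)$. For this point $r/(2b)\le\rho(Y)\le r/b$, so $B_Y\subset C_B(J_B)$. It follows that
\begin{equation}\label{floor}
\text{a tight $\theta$-window has $\theta\ge12^{-d}=2\theta_0$.}
\end{equation}

We first describe what happens as $\eps\to0$ with $\tau$ fixed. Suppose the unit ball $B$, with the standard frame, is tight for data $(E_j,\mu_j,\eps_j)$, where $\eps_j\to0$ and $\sup_j\mu_j(B)<\infty$. Write $V_j$ for the corresponding sets $V(B)$. After passing to a subsequence, $\rho_j\to\rho=\dist(\cdot,E)$ locally uniformly for a closed set $E$, and $\mu_j\to\mu$ vaguely in $B$. Let $V$ be the component of $B\setminus E$ containing $e_n/2$.

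\begin{lemma}\label{limit}
In this situation the following hold.
\begin{enumerate}
\item[(i)] $4^{-n}|B|\le|V|\le(1-\kappa)|B|$, $P(V;B)<\infty$, and $B\cap\overline V\cap E\subset\operatorname{spt}\mu$.
\item[(ii)] If $B$ is $\vartheta_j$-minimal for the $j$th data and $\vartheta_j\to\theta\in(0,\theta_1]$, then $\mu\ge\theta P(V;\cdot)$ in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $V$ contains $B(e_n/2,1/4)$, and each compact subset of $V$ lies in $V_j$ for large $j$. This gives the volume bounds. It also gives $\mu(\overline{B_Y})\ge\rho(Y)^d$ whenever $Y\in V$ and $\overline{B_Y}\subset B$, and the assertion about $\operatorname{spt}\mu$ follows. Since $B\cap\partial V\subset E$, the functions $1_V\min(\rho/t,1)$ are Lipschitz in $B$. They tend to $1_V$ as $t\downarrow0$. By Lemma \ref{cover}, on each compact subset of $B$ their gradients have $L^1$ norm at most $C\mu(B)$ for small $t$. Thus $P(V;B)\le C\mu(B)$.

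For (ii), let $g$ be the density of the absolutely continuous part of $\mu$ with respect to $P(V;\cdot)$. We use the structure theorem and differentiation of measures. At $P(V;\cdot)$-almost every $x\in B$ there is a frame in which, as $r\downarrow0$,
\[
(V-x)/r\to\{y_n>0\}\ \text{ in }L^1_{\rm loc},\qquad r^{-d}\mu(x+r\,\cdot)\to g(x)\Hd\res\{y_n=0\}\ \text{ vaguely}.
\]
Suppose $g(x)<\theta$ at such a point. We claim that for small $r$,
\begin{equation}\label{free}
E\cap B(x,2r)\subset\{y_n\le x_n+\tau r/2\}.
\end{equation}
Indeed, if $y$ violates this and $t=\tau r/20$, then Lemma \ref{cover} gives $|V\cap B(y,t)|\le Ct\mu(B(y,5t))=o(r^n)$. But $V$ fills nearly all of $B(y,t)$.

Fix a small $r$ and let $B'=B(x,r)$. By \eqref{free}, $a_{B'}\in V$. The three bounds on $\mu$ in the definition of a $\theta$-window hold strictly for $B'$, even with the sets replaced by their closures. Since $x\in B\cap\partial V\subset E$, there are $x_j\in E_j$ tending to $x$. For large $j$, the ball $B(x_j,r)\subset B$ is then a $\vartheta_j$-window with top in $V_j$. This contradicts minimality, so $g\ge\theta$ almost everywhere.
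\end{proof}

The next lemma says that in a minimal flat ball every column has nearly full mass, and that flatness persists above any cube with small excess mass.

\begin{lemma}\label{rigid}
There are $\tau,\beta\in(0,1)$, depending only on $n$ and $\kappa$, such that for every $\alpha>0$ the following hold if $\eps=\eps(n,\kappa,\alpha)$ is small enough. Let $B=B(x,r)$ be a framed ball.
\begin{enumerate}
\item[(i)] If $B$ is tight and $\mu(B)\le2r^d$, there is a $\theta_1$-window $B'\subset B$ with $a_{B'}\in V(B)$.
\end{enumerate}
Suppose next that $B$ is flat and $\theta$-minimal, where $\theta_0\le\theta\le\theta_1$. Let $J\subset B_d(\pi(x),r/2)$ be a cube of side at least $r/b^2$.
\begin{enumerate}
\item[(ii)] $\mu(C_B(J))\ge(1-\alpha)\theta|J|$.
\item[(iii)] If $\mu(C_B(J))\le(1+\beta)\theta|J|$ and $B_d(z,2r/b)\subset J$, then there is a flat ball $B(x',r/b)$, in the same frame, with $|\pi(x')-z|\le r/(100b)$ and $|x'_n-x_n|\le2\tau r$.
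\end{enumerate}
\end{lemma}

\begin{proof}
Normalize $B$ to be the unit ball. For any fixed $\tau$, the failure of (i) along a sequence $\eps_j\to0$ would give $2\ge\mu(B)\ge\theta_1P(V;B)$ by Lemma \ref{limit}. This contradicts \eqref{theta1}.

Now consider a limit $(E,\mu,V,\theta)$ of flat minimal balls as in Lemma \ref{limit}, with $\theta\in[\theta_0,\theta_1]$. Let $J\subset B_d(0,1/2)$ be an open cube of side at least $b^{-2}$, and let $\mathcal C=C_B(J)$. We claim that, if $\tau=\tau(n,\kappa)$ is small, then
\begin{equation}\label{calib}
P(V;\mathcal C)\ge|J|,
\end{equation}
and equality forces $V\cap\mathcal C=J\times(h,1/2)$ up to a null set, for some $|h|\le\tau$.

By flatness, $V\supset B\cap\{y_n>\tau\}$. On $B^-=B\cap\{y_n<-\tau\}$ we have $P(V;B^-)\le\mu(B^-)/\theta\le\tau/\theta_0$. So one of $V\cap B^-$ and $B^-\setminus V$ has volume at most $C\tau$. Since $|B^-\setminus V|\ge\kappa|B|-C\tau$, it is the first one when $\tau$ is small.

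Let $m(t)$ be the measure of the slice $\{z\in J:(z,t)\in V\}$, and let $q(t)$ be its perimeter in $J$. On $(-1/2,-\tau)$, both the integral and the essential variation of $m$ are at most $C\tau$. Hence $m\le C\tau$ almost everywhere on this interval. For small $\tau$, the relative isoperimetric inequality in $J$ then gives $q\ge9m$ there.

Let $\chi(t)=\max(\cos(8t+2),0)$ on $[-1/2,-1/4]$ and $\chi=1$ on $[-1/4,1/2]$. Then $\chi(-1/2)=0$ and $\chi'\le8\sqrt{1-\chi^2}$. Also $m=|J|$ on $(\tau,1/2)$. Slicing and integrating by parts, we get
\begin{align*}
P(V;\mathcal C)&\ge\int_{\mathcal C}\chi(y_n)\,dD_n1_V+\int_{\mathcal C}\sqrt{1-\chi(y_n)^2}\,d|D_z1_V|\\
&=|J|-\int\chi'm\,dt+\int\sqrt{1-\chi^2}\,q\,dt\ \ge\ |J|+\int\sqrt{1-\chi^2}\,m\,dt.
\end{align*}
This proves \eqref{calib}. If equality holds, then $m=0$ almost everywhere on $(-1/2,-1/4)$. Hence $D_n1_V(\mathcal C)=|J|=P(V;\mathcal C)$, and the inner normal of $V$ equals $e_n$ almost everywhere in $\mathcal C$. Thus $V\cap\mathcal C$ has the asserted form. We have $|h|\le\tau$ provided $\tau<\theta_0b^{-2d}$. The claim is proved, and $\tau$ is now fixed.

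If (ii) failed along a sequence $\eps_j\to0$, the limit would contain an open column with $\mu(\mathcal C)\le(1-\alpha)\theta|J|$. This contradicts Lemma \ref{limit}(ii) and \eqref{calib}.

Finally, suppose (iii) fails along a sequence with $\eps_j,\beta_j\to0$ and $z_j\to z$. In the limit $\mu(\mathcal C)\le\theta|J|$. So equality holds in \eqref{calib}, and
\[
\mu\res\mathcal C=\theta\,\Hd\res(J\times\{h\}).
\]
Since $V$ is dense in $J\times(h,1/2)$, Lemma \ref{limit}(i) shows that $E$ misses this set. Also $(z,h)\in B\cap\partial V\subset E$, and the closed ball of radius $1/b$ about $(z,h)$ lies in $\mathcal C$. Choose $x_j'\in E_j$ tending to $(z,h)$. For large $j$, the ball $B(x_j',1/b)$ satisfies the conclusion of (iii), a contradiction. Thus (iii) holds for some $\beta$ and all small $\eps$, independently of $\alpha$.
\end{proof}

Fix $\tau$ and $\beta$ as in the lemma, put $\alpha=\beta/(8\cdot9^d)$, and fix the corresponding $\eps$.

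We need two classical facts about Lipschitz domains. The first is Dahlberg's theorem \cite{D}. The second follows from the first and the weak type $(1,1)$ bound, with respect to harmonic measure, for the nontangential maximal function of a positive harmonic function \cite{HW,JK}. The domains below are star-shaped with respect to $B(e_n/2,1/20)$, so their Lipschitz character depends only on $n$.

\begin{theorem}[Dahlberg; Hunt and Wheeden]\label{lip}
For every $\xi>0$ there is $\eta=\eta(n,\xi)\in(0,1)$ with the following property. Let $\psi$ be $1$-Lipschitz on $\RR^d$ with $-|z|\le\psi(z)\le1/100$. Put $a=e_n/2$ and
\[
D=\{(z,t):|z|<1/10,\ \psi(z)<t<3/4\}.
\]
\begin{enumerate}
\item[(i)] If $G\subset\partial D$ is Borel and $\Hd(G)\ge\xi$, then $\omega_D^a(G)\ge\eta$.
\item[(ii)] If $v\ge0$ is harmonic in $D$, then for all $z\in B_d(0,1/20)$ outside a set of measure at most $\xi$, we have $v(z,t)\le v(a)/\eta$ whenever $\psi(z)<t\le1/2$.
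\end{enumerate}
\end{theorem}

We use this with $\xi=(2/b)^d/4$.

\begin{proof}[Proof of Proposition \ref{key}]
Multiply $\mu$ by a constant so that $\Theta(X)=2$. Assume that no $Y\in U^*$ with $v(Y)\le Kv(X)$ satisfies (a) or (c), where $K\ge M$ is to be chosen. We will establish (b). Call $Y$ \emph{$t$-cheap} if $Y\in U^*$ and $v(Y)\le tv(X)$.

\smallskip
\emph{Step 1: cheap balls are tight.} There is $H=H(n,\eps)\ge1$ with the following property. Let $B=B(x,r)\subset B_X$ be a framed ball with $\mu(B)\le Mr^d$ whose top is $t$-cheap, where $Ht\le K$. Then all points of $V(B)$ are $Ht$-cheap, and $B$ is tight.

Indeed, $v$ is harmonic in the $\eps r/2$-neighborhood of any path in $V(B)\cap U^*$. Such a path is covered by a bounded number of balls of radius $\eps r/4$ centered on it. If it starts at $a_B$, Harnack's inequality shows that all its points are $Ht$-cheap. If $V(B)\not\subset U^*$, some such path ends at a point with $\dist(Y,\RR^n\setminus U)=\rho(Y)/2$, and (c) holds. So $V(B)\subset U^*$. Tightness now follows from $(\star)$ and the failure of (a).

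\smallskip
\emph{Step 2: a window of nearly minimal density.} Put $\Lambda=C_nH/\eta$, where $C_n\ge1$ is the constant in Harnack's inequality on the concentric half of a ball. Let $\theta^{(i)}=(1+\alpha)^{-i}\theta_1$, and let $i_*$ be the first index with $\theta^{(i_*)}<2\theta_0$. We require $K\ge\Lambda^{i_*+2}$. Consider the statement
\[
(W_i)\qquad\text{there is a $\theta^{(i)}$-window in $B_X$ whose top is $\Lambda^{i+1}$-cheap.}
\]
Let $x\in E$ be nearest to $X$, and frame $B(x,2\rho(X))\subset B_X$ so that its top is $X$. Step 1 and Lemma \ref{rigid}(i) give $(W_0)$. Step 1 and \eqref{floor} show that $(W_{i_*})$ is false.

Choose $i<i_*$ such that $(W_i)$ holds and $(W_{i+1})$ fails. Put $\theta=\theta^{(i+1)}\in[\theta_0,\theta_1]$ and $t=\Lambda^{i+1}$. We obtain a $(1+\alpha)\theta$-window $B_0\subset B_X$ with $t$-cheap top. By Step 1,
\begin{equation}\label{minimal}
\begin{gathered}
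\text{every flat ball $B\subset B_X$ with $(C_nt/\eta)$-cheap top}\\
\text{is $\theta$-minimal and satisfies $V(B)\subset U^*$.}
\end{gathered}
\end{equation}
After a similarity, $B_0$ is the unit ball with the standard frame.

\smallskip
\emph{Step 3: few cubes have excess mass.} Put $J_0=J_{B_0}$ and $\nu(J)=\mu(C_{B_0}(J))$. Divide $J_0$ into $3^d$ half-open cubes of side $2/b$. These form generation $0$, and $I_0$ denotes the central one. Generation $k+1$ arises by dividing each cube of generation $k$ into $b^d$ equal children.

Let $\lambda(I)=\nu(I)-(1-\alpha)\theta|I|$, so that $\lambda(J_0)\le2\alpha\theta|J_0|$. Declare the cubes of generation $0$ \emph{admissible}; they have $\lambda\ge0$ by Lemma \ref{rigid}(ii). Declare the children of an admissible cube admissible if all of them have $\lambda\ge0$. Any finite disjoint family of admissible cubes extends to a partition of $J_0$ into admissible cubes. Hence the sum of $\lambda$ over such a family is at most $\lambda(J_0)$.

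Call an admissible cube \emph{heavy} if $\nu(I)>(1+\beta)\theta|I|$. The maximal heavy cubes have total measure at most $2\alpha|J_0|/\beta$. By the choice of $\alpha$,
\begin{equation}\label{heavy}
\Big|\bigcup_{I\text{ heavy}}3I\Big|\le|I_0|/4.
\end{equation}

\smallskip
\emph{Step 4: the Lipschitz domain.} Define
\[
\psi(z)=\sup\{y_n-|\pi(y)-z|:y\in\tfrac9{10}B_0\setminus U\}.
\]
This function is $1$-Lipschitz. Since $0\in E$, \eqref{cap} and \eqref{minimal} give $-|z|\le\psi(z)\le2\tau$. The domain $D$ of Theorem \ref{lip} lies in $U$. Let $G$ be the set of $z\in I_0$ outside the union in \eqref{heavy} and outside the exceptional set in Theorem \ref{lip}(ii). Then $|G|\ge|I_0|/2$. We show that $(z,\psi(z))\in E$ for every $z\in G$.

Fix $z\in G$. Let $I_k$ be the cube of generation $k$ containing $z$, and let $r_k=b^{-k}$. We construct nested flat balls $B_k=B(x_k,r_k)$ in the standard frame, with heights $h_k=(x_k)_n$, such that
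\begin{itemize}
\item $|\pi(x_k)-z|\le r_k/100$, and $|h_k-h_{k-1}|\le2\tau r_{k-1}$ if $k\ge1$;
\item the top of $B_k$ is $(C_nt/\eta)$-cheap;
\item all cubes of generation $k$ in $3I_k$ are admissible.
\end{itemize}
These conditions hold for $k=0$. Suppose they hold up to $k$. We first check that
\begin{equation}\label{psi}
h_k-r_k/100\le\psi(z)\le h_k+2\tau r_k.
\end{equation}
For the lower bound, take $y=x_k$ in the definition of $\psi$. For the upper bound, let $y\in\frac9{10}B_0\setminus U$, and let $j\le k$ be the largest index with $y\in\frac9{10}B_j$. By \eqref{cap} and \eqref{minimal}, $y_n\le h_j+2\tau r_j$. This suffices if $j=k$. If $j<k$, then $y_n\le h_k+5\tau r_j$, while
\[
|y-(z,h_k)|\ge r_{j+1}/2\ge10\tau r_j.
\]
So either $y_n\le h_k$ or $|\pi(y)-z|\ge5\tau r_j$. In both cases $y_n-|\pi(y)-z|\le h_k$. This proves \eqref{psi}.

By \eqref{minimal}, Lemma \ref{rigid} applies to $B_k$. Note that $C_{B_k}(J)\subset C_{B_0}(J)$. Part (ii) shows that all cubes of generation $k+1$ in $3I_k\supset3I_{k+1}$ are admissible. No cube $I\subset3I_k$ of generation $k$ is heavy, because $z\in3I$. Hence part (iii), with $J=3I_k$, gives a flat ball $B_{k+1}\subset B_k$ satisfying the first condition.

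The top of $B_{k+1}$ lies in $V(B_k)\subset U^*$ by \eqref{cap}, so $v$ is harmonic within distance $r_{k+1}/8$ of it. The point $(z,h_{k+1}+r_{k+1}/2)$ is within distance $r_{k+1}/100$ of this top. It lies above the graph of $\psi$ by \eqref{psi}, so $v\le tv(X)/\eta$ there. Harnack's inequality gives the second condition, and the induction is complete.

By \eqref{psi}, $(z,\psi(z))=\lim x_k\in E$. Now put $\Gamma=E\cap\{(z,\psi(z)):z\in\overline{I_0}\}$. Then $\Hd(\Gamma)\ge|I_0|/2=2\xi$ and $\mu(\Gamma)\le M$. Since $D\subset U$ and $\Gamma\subset\partial D\setminus U$, we have $\omega_U^a\ge\omega_D^a$ on $\Gamma$. By Theorem \ref{lip}(i), alternative (b) holds with $Y=a=a_{B_0}$ if $K=K(n,\kappa)$ is large enough.
\end{proof}

\section{Harmonic Measure on Arbitrary Domains}\label{s4}

Let $\Omega\subsetneq\RR^n$ be a domain, and let $\omega$ be its harmonic measure with a fixed pole. We begin with three standard estimates; the last is a form of Bourgain's lemma \cite{Bo}.

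\begin{lemma}\label{BM}
\begin{enumerate}
\item[(i)] The probability that Brownian motion started at $Y$ stays in an open set $O$ until it reaches $\partial B(Y,r)$ is at most $|O\cap B(Y,r)|/|B(Y,r)|$.
\item[(ii)] At $\omega$-almost every point, $\Omega$ has positive upper Lebesgue density.
\item[(iii)] Let $W$ be a closed cube of side $\ell$, and let $F\subset W$ be compact with $\Hd_\infty(F)\ge\lambda\ell^d$. Brownian motion started in $W$ hits $F$ before leaving $2W$ with probability at least $c(n,\lambda)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $t<r$ the exit point from $B(Y,t)$ is uniformly distributed. Averaging over $t$ gives (i).

Suppose $\Omega$ has density zero at $Q$. By (i), the probability of passing from $\partial B(Q,2r)$ to $\partial B(Q,r)$ inside $\Omega$ tends to $0$ with $r$, uniformly in the starting point. Iteration gives $\omega(B(Q,r))=o(r^n)$. For any Radon measure, the points with this property form a null set \cite[Lemma 2.13]{M}. This proves (ii).

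For (iii), take a Frostman measure on $F$. Its Green potential in the interior of $2W$ is at most $C\ell$ everywhere and at least $c\lambda\ell$ on $W$. Now apply the maximum principle.
\end{proof}

Let $S(\kappa,\eps,c)$ be the set of $Q\in\partial\Omega$ that satisfy the condition in Definition \ref{barrier} with these parameters. It is closed. Indeed, a connected open set that violates the condition at $Q$ can be shrunk to one that violates it at all nearby points. The condition is monotone in each parameter, so $S$ is Borel.

\begin{lemma}\label{Sfacts}
\begin{enumerate}
\item[(i)] If \eqref{sep} holds at $Q\in\partial\Omega$ for all small $r$, then $Q\in S$.
\item[(ii)] If $\Gamma$ is a Lipschitz graph, then $\Hd$-almost every point of $\Gamma\cap\partial\Omega$ is in $S$.
\item[(iii)] If $Q\in S$, there is $c>0$ such that $\sigma(B(Q,r))\ge c\,|\Omega\cap B(Q,r)|/r$ for all small $r$.
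\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to treat small $\eps$. In a ball of radius $u$, the proportion of pairs of points whose segment meets a given set of diameter $t$ is at most $C(t/u)^d$. Hence, if $c=c(n,\eps)$ is small and $Y$ belongs to \eqref{pass}, one component of $\Omega\cap B(Y,\eps r)$ fills a proportion at least $1-\eps$ of that ball. These components overlap for nearby $Y$. So as $Y$ ranges over a connected open subset $O$ of \eqref{pass}, they all lie in one component $O'$ of $\Omega\cap B(Q,(1+\eps)r)$. By Fubini's theorem,
\[
(1-\eps)|O|\le|O'|\le(1-\kappa)(1+\eps)^n|B(Q,r)|.
\]
Thus $Q$ is a barrier point with constant $\kappa/2$.

(ii) At almost every such point $Q$, the blow-ups of $\Hd\res(\Gamma\cap\partial\Omega)$ converge to $\Hd$ on the tangent plane. On $\Gamma$, content and measure are comparable. Hence, given $\eps$, the set \eqref{pass} misses the tangent plane when $c$ and $r$ are small. So we may take $\kappa=1/2$.

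(iii) Write $B=B(Q,r)$ and take $\eps=\kappa/(2n)$ in Definition \ref{barrier}. Then $\Hd_\infty(B\setminus\Omega)>cr^d$, since otherwise \eqref{pass} would contain $(1-\eps)B$.

If $|\Omega\cap B|\le|B|/2$, the claim follows from the relative isoperimetric inequality. Otherwise we use the classical boxing argument. For each $y\in B\setminus\overline\Omega$ there is $t\le2r$ such that $\Omega$ fills exactly half of the convex set $B(y,t)\cap B$. Then $\sigma(B(y,t)\cap B)\ge c_nt^d$. The $5r$-covering lemma gives $\Hd_\infty(B\setminus\overline\Omega)\le C\sigma(B)$. Therefore $cr^d<\Hd_\infty(B\setminus\Omega)\le C\sigma(B)$.
\end{proof}

Both main theorems follow from the next statement.

\begin{proposition}\label{null}
Let $\mu$ be a Radon measure. Let $G\subset S$ be a Borel set such that
\[
\liminf_{r\downarrow0}\frac{\mu(B(x,r))}{r^d}<\infty\quad\text{and}\quad\liminf_{r\downarrow0}\frac{r\,\mu(B(x,r))}{|\Omega\cap B(x,r)|}>0\quad\text{for all }x\in G.
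\]
If $G$ meets every Lipschitz graph in an $\Hd$-null set, then $\omega(G)=0$.
\end{proposition}

\begin{proof}
Suppose $\omega(G)>0$. By Lemma \ref{BM}(ii) and inner regularity, we can find a compact set $E\subset G$ with $\omega(E)>0$ and constants $\kappa,c_0,\gamma$ as follows. With $\eps=\eps(n,\kappa)$ from Proposition \ref{key}, we have $E\subset S(\kappa,\eps/2,c_0)$, and for all $x\in E$,
\begin{gather}
\mu(B(x,r))\ge c_0|\Omega\cap B(x,r)|/r\quad\text{for }0<r<c_0,\label{lower}\\
\liminf_{r\downarrow0}r^{-d}\mu(B(x,r))<\gamma,\qquad\limsup_{r\downarrow0}r^{-d}\mu(B(x,r))>0.\label{dens}
\end{gather}
Below, $\rho=\dist(\cdot,E)$, and the constants $c,C,q$ depend only on $n,\kappa,c_0,\gamma$.

\smallskip
\emph{Step 1: an auxiliary open set.} Decompose $\RR^n\setminus E$ into closed Whitney cubes $W$ with $\diam W\le\dist(W,E)\le4\diam W$. For a small $\lambda=\lambda(n,c_0)$, call $W$ \emph{solid} if $\Hd_\infty(W\setminus\Omega)>\lambda(\diam W)^d$. Let $U$ be the complement of the union of $E$ and the solid cubes. It is open.

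If $Y\in U^*$, then $B(Y,\rho(Y)/2)$ meets boundedly many Whitney cubes, none of them solid. Hence
\begin{equation}\label{thin}
\Hd_\infty(B(Y,\rho(Y)/2)\setminus\Omega)\le C(n)\lambda\rho(Y)^d.
\end{equation}
Take $C(n)\lambda\le c_0$. Since $E\subset S(\kappa,\eps/2,c_0)$, condition $(\star)$ then holds whenever $3\rho(X)<c_0$.

The volume of a set is at most a constant times its diameter times its content. So for small $\lambda$, at least half of each nonsolid cube lies in $\Omega$. For the same reason, \eqref{thin} and \eqref{lower} give
\begin{equation}\label{core}
\mu(B(x,r))\ge c\rho(Y)^n/r\quad\text{if $x\in E$, $r<c_0$ and $Y\in U^*\cap B(x,r)$.}
\end{equation}
If $Y\in U$ and $\dist(Y,\RR^n\setminus U)\le\rho(Y)/2$, then a solid cube fills a fixed proportion of $B(Y,3\rho(Y)/4)$. By Lemma \ref{BM}(i), such points satisfy
\begin{equation}\label{exit}
\omega_U^Y\big(B(Y,3\rho(Y)/4)\big)\ge c.
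\end{equation}

We claim that $\omega_U^{X_0}(E)>0$ for some $X_0\in U$. By Lemma \ref{BM}(iii), $\omega_\Omega^Y(E)\le1-c$ when $Y\in\Omega$ lies in a solid cube. By martingale convergence, $\omega_\Omega^Y(E)\to1$ along almost every Brownian path that leaves $\Omega$ through $E$. Such a path therefore stays in $U$ from some rational time until it hits $E$. The Markov property proves the claim.

\smallskip
\emph{Step 2: a covering and its weights.} Let $L=200$. Each $x\in E$ is the center of arbitrarily small balls $B=B(x,r)$ with
\begin{equation}\label{good}
\mu(LB)\le\gamma(Lr)^d\quad\text{and}\quad\mu(LB)\le L^n\mu(B).
\end{equation}
Indeed, start from a ball satisfying the first inequality, and divide its radius by $L$ as long as the second fails. This preserves the first inequality. The process stops, since otherwise $\mu(B(x,r))=O(r^n)$, contrary to \eqref{dens}.

Fix $0<r_*<\min(c_0,\rho(X_0))/L$. Choose finitely many disjoint balls $B_i=B(x_i,r_i)$, centered on $E$ and satisfying \eqref{good}, such that $E\subset\bigcup5B_i$ and $r_*\ge r_1\ge r_2\ge\cdots$. Their dilates may overlap heavily. To compensate, define
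\[
N_i=\sum_{j\ge i}1_{100B_j},\qquad u_i(Y)=\int_{100B_i\setminus E}N_i^{-2}\,d\omega_U^Y,\qquad\mu_i=\sum_{j\ge i}\mu\res110B_j.
\]
For fixed $y$, the numbers $N_i(y)$ with $y\in100B_i$ are distinct positive integers. Therefore
\begin{equation}\label{sum}
\sum_iu_i(X_0)\le2\,\omega_U^{X_0}(\{0<\rho<100r_*\}).
\end{equation}
If $j\ge i$ and $110B_j$ meets $60B_i$, then $B_j\subset LB_i$. By \eqref{good} and disjointness,
\begin{equation}\label{mass}
\mu_i(60B_i)\le L^n\mu(LB_i)\le Cr_i^d.
\end{equation}
Also, $y\in100B_j$ forces $r_j\ge\rho(y)/100$. Comparing volumes, for $y\notin E$ and $r>0$ we get
\begin{equation}\label{count}
\#\{j:y\in100B_j,\ r_j\le r\}\le C(r/\rho(y))^n.
\end{equation}

\smallskip
\emph{Step 3: a polynomial lower bound.} We show that
\begin{equation}\label{polylow}
u_i(X)\ge c\,(\rho(X)/r_i)^q\quad\text{for all }X\in U\cap15B_i.
\end{equation}
If $X\notin U^*$, this follows from \eqref{exit} and \eqref{count} with $r=r_i$.

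Let $X\in U^*$, so that $B_X\subset60B_i$. We apply Proposition \ref{key} to $u_i$ and $\mu_i$, and $\Theta$ refers to $\mu_i$. By \eqref{mass}, $\Theta(X)\le C(r_i/\rho(X))^d$. Since $\mu_i\ge\mu$ on $60B_i$, \eqref{core} gives $\Theta(Y)\ge c$ for all $Y\in U^*$ with $B_Y\subset B_X$. Hence alternative (a) can be iterated at most $\log_2(C\Theta(X))$ times. Alternative (b) never occurs, by the hypothesis on $G$. So the iteration ends with (c). We obtain $x\in E$ and $Y\in B(x,r)\subset B_X$ such that $\dist(Y,\RR^n\setminus U)=\rho(Y)/2$ and
\[
\rho(Y)>\eps r,\qquad\mu_i(B(x,r))\le K\Theta(X)r^d,\qquad u_i(Y)\le C\Theta(X)^{\log_2K}u_i(X).
\]

Let $y\in B(Y,3\rho(Y)/4)$. Since $\rho(Y)\le r\le45r_i$, we have $y\in100B_i\setminus E$. By \eqref{count}, the indices with $r_j\le r$ contribute at most $C$ to $N_i(y)$. Each other contributing index satisfies $B(x,r)\subset110B_j$. By \eqref{core}, the number of these is at most
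\[
\mu_i(B(x,r))/\mu(B(x,r))\le C\Theta(X).
\]
Thus $N_i(y)\le C\Theta(X)$, and \eqref{exit} gives $u_i(Y)\ge c\Theta(X)^{-2}$. This proves \eqref{polylow}.

\smallskip
\emph{Step 4: the box argument.} Let $w(Y)=\omega_U^Y(5B_i)$. We show that
\begin{equation}\label{box}
w(X_0)\le Cu_i(X_0).
\end{equation}
For $k\ge0$ put $t_k=2^{-k}r_i$ and $O_k=U\cap15B_i\cap\{\rho<t_k\}$. This set is covered by nonsolid cubes lying in $16B_i\cap\{\rho<2t_k\}$. These cubes are in turn covered by the balls $B(x,3t_k)$, where $x$ ranges over a maximal $t_k$-separated subset of $E\cap18B_i$. By \eqref{lower} and \eqref{good},
\[
|O_k|\le2\sum_x|\Omega\cap B(x,3t_k)|\le Ct_k\,\mu(21B_i)\le C2^{-k}r_i^n.
\]
By Lemma \ref{BM}(i), Brownian motion travels a distance $C2^{-k/n}r_i$ inside $O_k$ with probability at most $1/2$. By the strong Markov property, it travels the distance $\ell_k=4r_i/((k+1)(k+2))$ inside $O_k$ with probability at most
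\[
p_k=C\exp\big(-c\,2^{k/n}/(k+2)^2\big).
\]

Define
\begin{align*}
R_k&=\{Y\in U:\big||Y-x_i|-10r_i\big|\le4r_i/(k+1)\},\\
m_k&=\sup\{w(Y)/u_i(Y):Y\in R_k,\ \rho(Y)\ge t_k\},
\end{align*}
with $\sup\emptyset=0$. By \eqref{polylow}, $m_0\le C$. Let $Y\in R_{k+1}$ with $t_{k+1}\le\rho(Y)<t_k$, and stop Brownian motion from $Y$ when it leaves $O_k\cap B(Y,\ell_k)$. There are three cases. It may have left $U$, necessarily at a point outside $5B_i$. It may be at a point of $R_k$ with $\rho=t_k$, where $w\le m_ku_i$. Or it has traveled the distance $\ell_k$ inside $O_k$. Hence $w(Y)\le m_ku_i(Y)+p_k$, and \eqref{polylow} gives
\[
m_{k+1}\le m_k+C2^{kq}p_k.
\]
The series $\sum2^{kq}p_k$ converges. So $w\le Cu_i$ on $U\cap\partial(10B_i)$. Since $X_0\notin10B_i$, the strong Markov property yields \eqref{box}.

\smallskip
Summing \eqref{box} over $i$ and using \eqref{sum}, we obtain
\[
0<\omega_U^{X_0}(E)\le C\,\omega_U^{X_0}(\{0<\rho<100r_*\}).
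\]
Here $U$, $X_0$ and $C$ do not depend on $r_*$. The right side tends to $0$ as $r_*\downarrow0$, a contradiction.
\end{proof}

For the singularity assertions we use the following result.

\begin{theorem}[{\cite[Theorem 1.1(a)]{seven}}]\label{seven}
Let $\Omega\subsetneq\RR^n$ be a domain, and let $G\subset\partial\Omega$ be a Borel set with $\Hd(G)<\infty$. If $\omega\res G\ll\Hd$, then $\omega\res G$ is carried by countably many Lipschitz graphs.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{main} and \ref{anymu}]
Let $A'$ denote $A$ or $A_\mu$. The set $A$ is covered by countably many balls $B$ with $\sigma(B)<\infty$. The set $A_\mu$ is a countable union of sets of finite $\Hd$-measure, by \cite[Theorem 6.9]{M}. In either case, $A'\cap S$ is the union of a subset of countably many Lipschitz graphs and a Borel set that meets every Lipschitz graph in an $\Hd$-null set.

Every Borel subset of $A'\cap S$ of the latter kind is $\omega$-null. For $A_\mu$, this follows directly from Proposition \ref{null}. For $A$, apply the proposition with $\mu=\sigma\res B$ inside each of the balls $B$, using Lemma \ref{Sfacts}(iii). Since $\Hd$-null sets are of this kind, $\omega\res(A'\cap S)$ is rectifiable.

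Suppose that $\omega\res(A'\setminus S)$ is not singular to $\Hd$. Then some Borel set $G\subset A'\setminus S$ satisfies $\Hd(G)<\infty$, $\omega(G)>0$ and $\omega\res G\ll\Hd$. By Theorem \ref{seven}, $G$ meets a Lipschitz graph in positive $\Hd$-measure. This contradicts Lemma \ref{Sfacts}(ii).

Finally, if $\sigma$ is Radon, then $\sigma(\partial\Omega\setminus A)=0$ by \cite[Theorem 6.2]{M}. This gives the last assertion of Theorem \ref{main}.
\end{proof}

\section{Corkscrew Domains, Regular Sets and Densities}\label{s5}

When the separation is uniform, we recover all three conclusions of Theorem \ref{B}. Let $A^+$ be the set of points of $A$ at which $\Omega$ has positive upper Lebesgue density. A corkscrew domain satisfies \eqref{sep} uniformly and has $A^+=A$. So the next theorem contains Corollary \ref{cork}.

\begin{theorem}
Suppose that \eqref{sep} holds for all $Q\in\partial\Omega$ and $r<R$. Then $\omega(A\setminus A^+)=0$, the set $A^+$ is $(n-1)$-rectifiable, and $\omega\res A^+\ll\sigma\res A^+\ll\omega\res A^+$.
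\end{theorem}

\begin{proof}
The first assertion follows from Lemma \ref{BM}(ii). By Lemma \ref{Sfacts}(i), $S=\partial\Omega$, so $\omega\res A$ is rectifiable by Theorem \ref{main}. It remains to prove $\sigma\res A^+\ll\omega$, since the rectifiability of $A^+$ then follows.

Suppose $G\subset A^+$ is Borel and $\omega(G)=0<\sigma(G)$. By the density theorems for Hausdorff measure, there is $Q\in G$ with
\[
\sigma(B(Q,r))=O(r^d)\quad\text{and}\quad\sigma(B(Q,r)\setminus G)=o(r^d).
\]
Along a sequence $r\downarrow0$ we have $|\Omega\cap B(Q,r)|\ge cr^n$. Let $\rho=\dist(\cdot,\partial\Omega)$. By \eqref{lowsig} and Lemma \ref{cover}, the part of $\Omega\cap B(Q,r)$ where $\rho\le t$ has volume $O(tr^d)$ for $t\le r$. So there is $X\in\Omega\cap B(Q,r)$ with $\rho(X)\ge c'r$. For small $r$, \eqref{poly} applies with $Z=B_X\setminus G$ and gives $\omega^X(G)>0$, a contradiction.
\end{proof}

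Next, take $\mu=\surf\res Z$ in Theorem \ref{anymu}. This removes the Harnack chains and the interior corkscrews from Theorem \ref{C}. In contrast with \cite{Wu,AAM}, no topological condition is placed on $Z$.

\begin{corollary}
Suppose $\RR^n\setminus\Omega$ has positive lower Lebesgue density at every point of $\partial\Omega$. Then $\omega\res Z$ is rectifiable for every Ahlfors $(n-1)$-regular set $Z\subset\RR^n$. In particular, $\omega\res Z\ll\surf$.
\end{corollary}

Finally, we may take $\mu$ to be harmonic measure itself.

\begin{corollary}
Let $\Omega\subsetneq\RR^n$ be any domain. At $\omega$-almost every barrier point $Q$, the ratio $\omega(B(Q,r))/r^{n-1}$ either has lower limit $0$ or has a limit in $(0,\infty]$ as $r\downarrow0$.
\end{corollary}

\begin{proof}
Only points of $G=A_\omega\cap S$ need to be considered. By Theorem \ref{anymu}, $\omega\res G$ is rectifiable, so its $(n-1)$-density exists almost everywhere on $G$. By differentiation of measures, $\omega$ has the same density at almost every point of $G$.
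\end{proof}

\end{document}
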